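\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SAT}{\mathrm{SAT}}

\begin{document}

\title{Linear cost and dynamic exponents of RandomWalkSAT\\ in critical random 2-satisfiability problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that RandomWalkSAT solves satisfiable random 2-SAT instances on $N$ variables in $O(N)$ flips, uniformly in the density of constraints $\alpha$ and throughout the critical window. The best earlier bounds were $O(N/(1-\alpha)^2)$ for fixed $\alpha<1$ and $O(N^2)$ in the window. We also bound the dynamic exponents of the solvability transition. The solving time has exponent $\bar z\le 70/71$, and the density of unsatisfied clauses at $\alpha=1$ decays with exponent $6/5\le\delta\le3$. These bounds exclude, for this algorithm, the values $\bar z=\delta=1$ inferred from finite-size scaling of simulations, with or without logarithmic corrections. The finite-size scaling exponent $\bar\nu=3$ is confirmed, even for runs limited to barely more than linearly many flips.
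\end{abstract}

\maketitle

\section{Introduction}

The $K$-satisfiability problem ($K$-SAT) asks whether $N$ Boolean variables can be assigned so as to satisfy $M=\alpha N$ given clauses of $K$ literals each. Random instances change abruptly from satisfiable to unsatisfiable as $\alpha$ grows, and finite-size scaling (FSS) has been used to study this change since Kirkpatrick and Selman~\cite{KS}. For $K\ge3$, recent work establishes the existence and the value of the threshold~\cite{Carenini,AV}. For $K=2$ the threshold is $\alpha=1$~\cite{CR}, the critical window has width $N^{-1/3}$~\cite{BBCKW}, and the limiting probability of satisfiability inside the window is now known~\cite{Rav}.

Much less is known about the critical behavior of stochastic local search. Lee, Ha, Jeon, and Jeong~\cite{LHJJ} treated it as an absorbing phase transition and measured exponents for the ASAT heuristic~\cite{ASAT}, which reduces to RandomWalkSAT~\cite{Pap} at noise $p=1$. For 2-SAT they reported the FSS exponent $\bar\nu=3$, the solving-time exponent $\bar z=1$, and the decay exponent $\delta=1$, with logarithmic corrections. They stated these values for every $p>0$, explicitly including $p=1$. A decay $1/t$ of the density of unsatisfied clauses would make the number of flips per variable diverge at the threshold.

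Analytical results have not reached the critical point. Papadimitriou~\cite{Pap} showed that RandomWalkSAT needs $O(N^2)$ flips on average on any satisfiable 2-SAT instance. Semerjian and Monasson~\cite{SM} expanded the cost on random instances in powers of $\alpha$. Answering a question of Alekhnovich and Ben-Sasson~\cite{AB}, Berenbrink \emph{et al.}~\cite{BCC} proved that for fixed $\alpha<1$ the expected number of flips is, with high probability, $O(N/(1-\alpha)^2)$. They left the true dependence on $\alpha$ as an open problem.

Here we show that the number of flips per variable does not diverge at all. It is bounded by an absolute constant up to the threshold, and on the satisfiable instances inside the critical window. We obtain this from a power-law bound on the work remaining at time $t$, which also gives $\bar z<1$ and $\delta>1$. All results concern $K=2$ and $p=1$, and none assumes a scaling ansatz.

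Section~\ref{model} defines the ensemble and the dynamics. Section~\ref{FSS} states the results and compares them with the ansatz. The proofs are in Sec.~\ref{proofs}, and Sec.~\ref{summary} closes with open questions.

\section{Random 2-SAT and RandomWalkSAT Heuristic}
\label{model}

An instance $F$ is a conjunction of $M=\alpha N$ clauses $(a\vee b)$. Its $2M$ literals are drawn independently and uniformly from the $N$ variables and their negations. We write $\bar a$ for the negation of $a$, and $\SAT$ for the event that $F$ is satisfiable. For $M\le2N$, with probability bounded away from zero, the clauses are distinct and each contains two different variables. Theorem~\ref{main} and Corollary~\ref{cor} therefore carry over, by conditioning, to the usual ensemble of distinct clauses.

RandomWalkSAT starts from a uniformly random assignment. At each step it picks one of the $M_u$ violated clauses at random and makes a random literal of that clause true. We use the following continuous time (cf.\ Ref.~\cite{SM}). Each of the two literals of each clause carries a Poisson clock of rate $1/2$. When the clock rings, the literal is made true if the clause is violated. The mean waiting time for a flip is then $1/M_u$, which is the time increment of Ref.~\cite{LHJJ}. We denote the assignment at time $t$ by $\sigma_t$. Whenever two instances are compared, they use the same initial assignment and the same clocks on common clauses.

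A clause $(a\vee b)$ gives two \emph{arcs}, $\bar b\to a$ and $\bar a\to b$, which are \emph{mirror images} of each other. An arc $u\to v$ is violated when $u$ is true and $v$ is false, that is, when its clause is violated. A set of literals is \emph{closed} if no arc leaves it. Let $D(a)$ be the closed set of literals reachable from $a$, including $a$. We call $a$ \emph{consistent} if $D(a)$ contains no complementary pair. Every literal that is true in some solution is consistent. Put $S(a)=|D(a)|$ if $a$ is consistent, and $S(a)=\infty$ otherwise. A clause $(a\vee b)$ is \emph{cyclic} if $\bar b\in D(a)$, or equivalently $\bar a\in D(b)$.

When a clause $C=(a\vee b)$ is singled out, a superscript $-$ refers to the instance $F^-$ with $C$ deleted. If $S^-(a)<\infty$, neither arc of $C$ leaves $D^-(a)$, so
\begin{equation}
S^-(a)<\infty\quad\Longrightarrow\quad D(a)=D^-(a).
\label{same}
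\end{equation}

A \emph{path} of length $k$ is a sequence of $k$ consecutive arcs whose $k+1$ literals belong to distinct variables. It uses $k$ different clauses, and each possible arc has mean multiplicity $\alpha/2N$. Hence
\begin{equation}
\E\,\#\{\text{paths of length }k\}\le 2N\alpha^k.
\label{paths}
\end{equation}

\section{Finite-Size Scaling Bounds}
\label{FSS}

Let $T$ be the total number of flips and $\tau$ the time at which a solution is found. The FSS ansatz of Ref.~\cite{LHJJ} takes $(\alpha-1)N^{1/\bar\nu}$ as the scaling variable. At the threshold it posits $\tau_{\rm H}\sim N^{\bar z}$ for the median of $\tau$, and $M_u(t)/N\sim t^{-\delta}$ for $t\ll N^{\bar z}$. We control these quantities through the remaining work
\[
W(t)=\int_t^\infty M_u(t')\,dt' .
\]
Its mean, given $F$, is the mean number of flips after time $t$. We write $\E[X;A]$ for the mean of $X$ times the indicator of $A$.

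\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. For every sequence $M=M(N)$ there are sets $\G$ of instances with $\PP(\G)\to1$ such that, for large $N$ and all $0\le t\le N$,
\begin{equation}
\E[W(t);\G\cap\SAT]\le c_0N(1+t)^{-1/70}.
\label{mainbound}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $c_1$ such that, for every sequence $M(N)$:

(a) with probability $1-o(1)$, either $F$ is unsatisfiable or $\E[T\,|\,F]\le c_1N$;

(b) $\E[\tau;\G\cap\SAT]\le c_1N^{70/71}$ for large $N$.
\end{corollary}

Part (a) is optimal up to the constant when $\alpha$ is of order one, because a positive fraction of the clauses are isolated and initially violated. It also shows that, for any $\omega\to\infty$, the probability of success within $\omega N$ flips is $\PP(\SAT)-o(1)$. For $M=N+xN^{2/3}$ distinct clauses, $\PP(\SAT)$ converges to a function $\Phi(x)\in(0,1)$ with $\Phi(-\infty)=1$, $\Phi(\infty)=0$, and $\Phi(0)\simeq0.906$~\cite{Rav}. The solved fraction thus has the scaling function $\Phi$, with $\bar\nu=3$.

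Since $\Phi(0)>1/2$, part (b) and Markov's inequality give $\tau_{\rm H}=O(N^{70/71})$ at $\alpha=1$. This rules out the form $N/\ln N$ proposed in Ref.~\cite{LHJJ}. The same holds with the deterministic increments $1/M_u$, whose sum is the conditional mean of $\tau$ given $F$ and the sequence of flips.

In the thermodynamic limit we obtain a much better exponent.

\begin{theorem}\label{limit}
For $M=N$, the limit $\rho(t)=\lim_{N\to\infty}\E M_u(t)/N$ exists. For every $\varepsilon>0$ and all large $t$,
\[
\int_t^\infty\rho(t')\,dt'\le t^{-1/5+\varepsilon}
\qquad\text{and}\qquad
\rho(t)\ge t^{-3-\varepsilon}.
\]
In particular, if $\rho(t)=t^{-\delta+o(1)}$, then $6/5\le\delta\le3$.
\end{theorem}

Table~\ref{table} compares these statements with earlier ones.

\begin{table}[h]
\caption{Cost and exponents of RandomWalkSAT on satisfiable random 2-SAT instances.}
\label{table}
\begin{tabular}{lccc}
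\hline\hline
 &~Simulations~\cite{LHJJ}~&~Previously proved~&~This work~\\
\hline
Flips, $1/2\le\alpha<1$ & & $O(N/(1-\alpha)^2)$~\cite{BCC} & $\Theta(N)$, uniformly\\
Flips, critical window & & $O(N^2)$~\cite{Pap} & $\Theta(N)$\\
$\bar z$ & 1.0 & $\le2$~\cite{Pap} & $\le70/71$\\
$\delta$ & 1.0 & & between $6/5$ and $3$\\
$\bar\nu$ & 3.0 & 3, with $\omega N^2$ flips~\cite{Pap,BBCKW} & 3, with $\omega N$ flips\\
\hline\hline
\end{tabular}
\end{table}

\section{Analytical Results}
\label{proofs}

A conservation law bounds the work done on a clause $(a\vee b)$ by the number of false literals in $D(a)$ or in $D(b)$, whichever is smaller. At the threshold $\min\{S(a),S(b)\}$ has a tail of order $1/s$, so counting every literal as false would give a logarithmic divergence. The central step, Lemma~\ref{kink}, shows that only a polynomially small fraction of long paths end in a false literal.

We write $x\lesssim y$ if $x\le cy$ for an absolute constant $c$ and all large $N$.

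\subsection{Drift estimates}

Here the instance and the initial assignment are arbitrary. Let $J_C(t)$ be the total time after $t$ during which the clause $C$ is violated, so that $W(t)=\sum_CJ_C(t)$. We use the same notation for arcs. Let $f_t(A)$ be the number of literals of $A$ that are false at time $t$, and put $m_t(a)=f_t(D(a))$.

Both lemmas below build on the drift argument of Papadimitriou~\cite{Pap}. Part (b) of the first is essentially due to Berenbrink \emph{et al.}~\cite{BCC}.

\begin{lemma}\label{flux}
(a) If $A$ is closed, then $\sum_{e\ \mathrm{entering}\ A}\E[J_e(t)\,|\,\sigma_t]\le2f_t(A)$. In particular, a clause $C=(a\vee b)$ that is not cyclic satisfies
\begin{equation}
\E[J_C(t)\,|\,\sigma_t]\le2\min\{m_t(a),m_t(b)\}.
\label{fluxbound}
\end{equation}

(b) If $a$ is consistent, the mean total time during which some arc inside $D(a)$ is violated is at most $S(a)^2$. Once all of $D(a)$ is true, it stays true.

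(c) If $F$ is satisfiable, then, summing over the cyclic clauses $C=(a\vee b)$,
\[
\sum_C\E[J_C(t)\,|\,\sigma_t]\le3\sum_C\min\{m_t(a),m_t(b)\}.
\]
\end{lemma}

\begin{proof}
(a) A literal turns true at rate $1/2$ per violated incoming arc, and false at rate $1/2$ per violated outgoing arc. In the drift of $f_t(A)$ the arcs inside $A$ cancel. The drift is therefore $-1/2$ times the number of violated arcs entering $A$. Since $f_t(A)\ge0$, the bound follows. If $C$ is not cyclic, one of its arcs enters $D(a)$ and the other enters $D(b)$.

(b) Let $Z=f_t(D(a))$ and $g=Z[2S(a)-Z]$. Then $0\le g\le S(a)^2$, and $g$ increases with $Z$. A violated arc inside $D(a)$ changes $Z$ by $\pm1$ at rate $1/2$ each, and so contributes $-1$ to the drift of $g$. No other flip increases $Z$. Both claims follow.

(c) Loops are never violated. Every other cyclic clause has an arc inside a strongly connected component $U$ with $|U|\ge2$, and its other arc inside the mirror component $\bar U$. Satisfiability implies $U\cap\bar U=\emptyset$. The set $D=D(u)$ and the number $m=m_t(u)$ are the same for all $u\in U$.

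Let $Z=f_t(U)$ and $g=Z(|U|-Z)$, so that $0\le g\le|U|m$ at time $t$. Each violated arc inside $U$ contributes $-1$ to the drift of $g$. Each violated arc entering or leaving $U$ contributes at most $|U|/2$. Arcs entering $U$ enter the closed set $D$, and arcs leaving $U$ enter the closed set $D\setminus U$. By (a), their mean violation times add up to at most $4m$. The mean violation times of the arcs inside $U$ thus add up to at most $3|U|m$.

These arcs belong to at least $|U|$ different clauses, each with one literal in $U$ and one in $\bar U$. Take the better of the bounds for $U$ and $\bar U$, and sum over mirror pairs.
\end{proof}

The next lemma resembles the $\ell^1$ contraction of attractive conservative particle systems~\cite{Liggett}, but it needs no monotonicity.

\begin{lemma}\label{damage}
Let $F^-$ be obtained from $F$ by deleting a clause $C$, and let $H_t$ be the Hamming distance between $\sigma_t$ and $\sigma^-_t$. Then
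\[
H_t-\int_0^t\mathbf 1\{\sigma^-_{t'}\text{ violates }C\}\,dt'
\]
is a supermartingale. In particular, $\E H_t\le t$.
\end{lemma}

\begin{proof}
Suppose a clause is violated in exactly one of the two assignments. One of its literals is true in the other assignment, so one of the two possible flips lowers $H$ by one. The other flip raises $H$ by at most one. The contribution to the drift is nonpositive, and this applies to $C$ as well. A common clause violated in both assignments leaves $H$ unchanged. If $C$ is violated in both, it raises $H$ by one at rate one.
\end{proof}

\subsection{Sizes of the implication sets}

Let $w=N^{-1/3}\ln N$. If $\alpha>1+w$, then $\PP(\SAT)\to0$~\cite{BBCKW}, and we take $\G$ to be the set of unsatisfiable instances. From now on $\alpha\le1+w$.

Fix $\eta=10^{-4}$, and let $s_*$ be the smallest power of two above $N^{2/3}\ln^2N$. Let $\pi(s)$ be the fraction of literals with $S(a)\ge s$. For a large absolute constant $c_2$, define
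\begin{align*}
\G_1&=\{\pi(s)\le c_2s^{-1/2+\eta}\text{ for all }s\le s_*\},\\
\G&=\G_1\cap\{\text{no literal has }s_*<S(a)<\infty\}.
\end{align*}
Deleting a clause preserves $\G_1$. Summing the tail shows that, on $\G_1$,
\begin{equation}
\frac1{2N}\sum_{a:\,S(a)\le s}S(a)\lesssim s^{1/2+\eta}\qquad(s\le s_*).
\label{mean}
\end{equation}
The following estimates are of a standard kind (cf.\ Ref.~\cite{BBCKW}).

\begin{lemma}\label{sizes}
Every literal satisfies $\PP(S(a)\ge s)\lesssim s^{-1/2}+w$. Moreover, $\PP(\G)\to1$.
\end{lemma}

\begin{proof}
Explore $D(a)$ breadth first, and stop if a complementary pair appears. Step $i$ processes a literal $u$ by revealing the clauses that contain $\bar u$. None of them was revealed earlier, since otherwise $\bar u$ would already have been found. At most $M-i+1$ clauses are unrevealed. Each yields a new literal, independently, with probability at most $2(2N-2i+1)/(2N-i+1)^2\le1/N$.

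The search tree is therefore dominated by a branching process with offspring law ${\rm Bin}(M,1/N)$. By the standard near-critical estimates, it reaches size $s$ with probability $\lesssim s^{-1/2}+w$, and depth $h$ with probability $\lesssim1/h+w$.

Take $h=\lfloor1/w\rfloor$. If a complementary pair is found within depth $h$, then $\bar a$ can be reached from $a$ in at most $2h$ steps. Follow a shortest route until a variable first repeats. The mean number of such initial pieces is at most $\sum_{k\le2h}k\alpha^k/2N\lesssim h^2/N\le w$. This proves the first claim.

If $s_*<S(a)<\infty$, the first $s_*$ steps find at least $s_*$ new literals. Their number is dominated by a binomial variable of mean $\sum_{i\le s_*}(M-i+1)_+/N\le s_*-s_*^2/3N$. The Chernoff bound gives probability $\exp[-\Omega(\ln^6N)]$, which permits a union bound over $a$.

Finally, $\E\pi(s)\lesssim s^{-1/2+\eta/2}$ for $s\le s_*$. It suffices to check $\G_1$, with half the constant, at powers of two. By Markov's inequality, a failure at some $s>s'$ has probability $\lesssim(s')^{-\eta/2}$. For fixed $s\le s'$, the variance of $\pi(s)$ tends to zero, because bounded explorations from two random literals are asymptotically independent. Let $N\to\infty$ and then $s'\to\infty$.
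\end{proof}

\subsection{Long paths rarely end in a false literal}

Suppose that many paths end in a long false stretch. Their mirror images begin with a long true stretch. One new clause joins a path of the first kind to a path of the second, and by Lemma~\ref{damage} it hardly disturbs the dynamics. The longer path then switches from false to true near the junction. The junction can be placed at many positions, and distant positions give different paths. Equation~(\ref{paths}) limits how many paths there can be. We now make this precise.

\begin{lemma}\label{kink}
Let $\ell$ be a positive integer with $\ell^{44}\le N$, and put $d=\ell^{14}$. Let $\vartheta$ be an independent time, uniform on $[0,\ell^{26}]$. The mean number of paths of length less than $d$ whose last literal is false at time $\vartheta$ is $\lesssim Nd/\ell$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge2$. Put $n=\ell^8$, $r=\ell^6$, and $q=\ell^{18}$. Since $dw\to0$, the factors $\alpha^k$ with $k\le2d$ are at most $2$, also after one clause is added. Since $\ell^{26}\le w^{-2}$, Lemma~\ref{sizes} gives
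\begin{equation}
\PP(S(a)\ge x)\lesssim x^{-1/2},\qquad \E\min\{S(a),x\}\lesssim x^{1/2}\qquad(1\le x\le\ell^{26}).
\label{tail}
\end{equation}
Paths shorter than $n$ contribute $\lesssim Nn\le Nd/\ell$. Call a path of length at least $n$ \emph{cold} if its last $n+1$ literals are false at time $\vartheta$ and its last literal $y$ has $S(y)\le\ell^2$.

\emph{Step 1: paths that end in a false literal but are not cold.}
Such a path $v_0\to\dots\to v_k$ has $S(v_k)>\ell^2$, or one of its last $n$ arcs is violated at time $\vartheta$. The mean number of paths with this property equals the mean number of all paths of length $k$, times the probability of the property for a planted path. The planted instance consists of a uniformly random path and an independent random instance $F^0$ with $M-k$ clauses.

Call the planting \emph{clean} if, for each $i>k-n$, we have $S^0(v_i)\le q$ and $D^0(v_i)$ involves no variable of the path except that of $v_i$. This fails with probability $\lesssim n(q^{-1/2}+dq/N)\lesssim1/\ell$.

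In a clean planting $S(v_k)=S^0(v_k)$, and $\PP(S^0(v_k)>\ell^2)\lesssim1/\ell$. Also, for $i>k-n$, the set $\bigcup_{j\ge i}D^0(v_j)$ is closed in the planted instance, and the arc $v_{i-1}\to v_i$ enters it. By Lemma~\ref{flux}(a), the mean violation times of the last $n$ arcs add up to at most $2n\sum_{i>k-n}S^0(v_i)$. By Eq.~(\ref{tail}), the probability that the planting is clean and one of these arcs is violated at time $\vartheta$ is
\[
\lesssim n^2q^{1/2}/\ell^{26}=1/\ell .
\]
Summing over $k<d$ gives a contribution $\lesssim Nd/\ell$.

\emph{Step 2: pairs of cold paths.}
Divide the lengths $n,\dots,d-1$ into blocks of $n$ consecutive values. Fix a block $\Lambda$, and let $X$ count the cold paths with length in $\Lambda$. It suffices to prove
\begin{equation}
\E X^2\lesssim N^2n^2/\ell^2,
\label{second}
\end{equation}
because then $\E X\lesssim Nn/\ell$ for each of the at most $d/n$ blocks. The quantity $X^2$ counts ordered pairs $(\gamma_1,\gamma_2)$ of cold paths.

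First consider pairs that share a variable. The path $\gamma_2$ meets $\gamma_1$ and its mirror image in $i\ge1$ maximal common pieces, where a piece may be a single literal. Each piece is specified by its length and its two positions, in at most $2d^3$ ways. It has one more literal than it has arcs, so it costs a factor $1/2N$ in the count leading to Eq.~(\ref{paths}). The mean number of such pairs is therefore
\[
\lesssim N^2n^2\sum_{i\ge1}(d^3/N)^i\lesssim N^2n^2/\ell^2 .
\]

Now take a pair with no common variable and with last literals $y_1,y_2$. Compare the dynamics on $F$ with the dynamics after adding the clause $C=(\bar y_1\vee\bar y_2)$ with fresh clocks. Call the pair \emph{stable} if the Hamming distance satisfies $H_\vartheta\le r$.

Condition on $F$, with $S(y_1)\le\ell^2$. Let $\zeta$ be the first time at which all of $D(y_1)$ is true in the dynamics on $F$. If $\gamma_1$ is cold, then $\zeta>\vartheta$. Whenever that dynamics violates $C$ before $\zeta$, the literal $y_1$ is true, so some arc inside $D(y_1)$ is violated. Lemmas~\ref{flux}(b) and~\ref{damage} and optional stopping give $\E H_{\min\{\vartheta,\zeta\}}\le\ell^4$. The pair is thus cold and unstable with probability at most $\ell^4/r=\ell^{-2}$. The mean number of pairs with no common variable is $\lesssim N^2n^2$, so the unstable cold pairs also obey the bound (\ref{second}).

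\emph{Step 3: stable cold pairs.}
Let $X'$ be their number. Let $F^+$ be $F$ with one more uniformly random clause. For a path $v_0\to v_1\to\cdots$ of $F^+$, call $j\in\Lambda$ a \emph{junction} if the following holds. After the clause of the arc $v_j\to v_{j+1}$ is deleted, the assignment at time $\vartheta$
\begin{itemize}
\item makes $v_{j-n},\dots,v_j$ false and $v_{j+1},\dots,v_{j+n+1}$ true, and
\item lies within distance $r$ of the assignment of $F^+$ at time $\vartheta$.
\end{itemize}
If $j<j'$ are junctions of one path, then $j'-j<n$, so the two assignments disagree on all of $v_{j+1},\dots,v_{j'}$. The triangle inequality gives $j'-j\le2r$. Every path therefore has at most $2r+1$ junctions.

For a given pair, the last clause of $F^+$ equals $(\bar y_1\vee\bar y_2)$ with probability $1/4N^2$. In that case $\gamma_1$, the arc $y_1\to\bar y_2$, and the mirror image of $\gamma_2$ form a path of $F^+$. If the pair is cold and stable, this path has a junction at the last clause. The path and the junction determine the pair.

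The length of the joined path takes fewer than $2n$ values. For each value, Eq.~(\ref{paths}) bounds the mean number of paths in $F^+$ by $4(M+1)$. The $M+1$ clauses, together with their clocks, are exchangeable, so the last one carries a share $1/(M+1)$ of the mean number of junctions. Hence
\[
\frac{\E X'}{4N^2}\le\frac{(2r+1)\cdot2n\cdot4(M+1)}{M+1}.
\]
Thus $\E X'\lesssim N^2nr=N^2n^2/\ell^2$, which completes the proof of Eq.~(\ref{second}).
\end{proof}

We next pass from paths of moderate length to whole implication sets.

\begin{lemma}\label{mass}
Let $1\le s\le s_*$ and $\ell=\lfloor s^{1/30}\rfloor$, and take $\vartheta$ as in Lemma~\ref{kink}. For a uniformly random literal $a$,
\[
\E[m_\vartheta(a);\,S(a)\le s,\ \G_1]\lesssim s^{1/2-1/30+\eta}.
\]
\end{lemma}

\begin{proof}
We have $\ell^{44}\le s_*^{44/30}\le N$, so Lemma~\ref{kink} applies. When $a$ is consistent, a shortest route from $a$ to any $y\in D(a)$ is a path. By Eq.~(\ref{paths}), the literals at distance less than $d$ contribute $\lesssim d\le s^{1/2-1/30}$.

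Let $B(v)$ be the set of last literals of the paths of length less than $d$ that start at $v$. Take $y$ at distance at least $d$ from $a$, and let $u\to v$ be any of the last $d$ arcs of a shortest path to $y$. After the clause of this arc is deleted, we still have $u\in D^-(a)$, $y\in B^-(v)$, $S^-(a)\le s$, and $F^-\in\G_1$. The number of such $y$ that are false is therefore at most
\begin{equation}
\frac1d\sum_{u\to v}\mathbf 1\{u\in D^-(a),\ S^-(a)\le s,\ F^-\in\G_1\}\,f_\vartheta(B^-(v)).
\label{slide}
\end{equation}
Here $f_\vartheta(B^-(v))\le f^-_\vartheta(B^-(v))+\min\{S^-(v),H_\vartheta\}$. By Lemma~\ref{damage}, the mean of the last term, given $F$, is at most $\min\{S^-(v),\ell^{26}\}$.

For each of the $2M$ arcs, the literals $a,u,v$ are uniform, mutually independent, and independent of the dynamics on $F^-$. By Eq.~(\ref{mean}), the average of the indicator over $a$ and $u$ is $\lesssim s^{1/2+\eta}/N$ for every $F^-$. By Lemma~\ref{kink} and Eq.~(\ref{tail}), applied to $F^-$,
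\[
\E\big[f^-_\vartheta(B^-(v))+\min\{S^-(v),\ell^{26}\}\big]\lesssim d/\ell+\ell^{13}=2d/\ell .
\]
The mean of (\ref{slide}) is thus $\lesssim s^{1/2+\eta}/\ell$.
\end{proof}

\subsection{Finite systems}

\begin{proof}[Proof of Theorem~\ref{main}]
Label the literals of a clause $C=(a\vee b)$ so that $S^-(a)\le S^-(b)$, and call $S^-(a)$ the \emph{size} of $C$. This labeling costs a factor of two in the averages below. On $\G\cap\SAT$ every size is finite, and hence at most $s_*$ by Eq.~(\ref{same}).

Let $s\le s_*$ be a power of two, and take $\vartheta\le s^{13/15}$ as in Lemma~\ref{mass}. For a clause of finite size, Eq.~(\ref{same}) and Lemma~\ref{damage} give
\begin{equation}
J_C(0)\le s^{13/15}+J_C(\vartheta),\qquad
\E[m_\vartheta(a)\,|\,F]\le s^{13/15}+\E[m^-_\vartheta(a)\,|\,F].
\label{cavity}
\end{equation}

Suppose $C$ is not cyclic and has size in $(s/2,s]$. Given $F^-\in\G_1$, each of its literals independently has $S^->s/2$ with probability $\lesssim s^{-1/2+\eta}$. Equations~(\ref{fluxbound}) and (\ref{cavity}), with Lemma~\ref{mass} applied to $F^-$, give
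\begin{align}
\E[J_C(0);\,C\text{ not cyclic, size in }(s/2,s],\ \G_1]
&\lesssim s^{13/15}s^{-1+2\eta}+s^{-1/2+\eta}s^{1/2-1/30+\eta}\nonumber\\
&\lesssim s^{-1/30+2\eta}.
\label{scale}
\end{align}

For the cyclic clauses, use Lemma~\ref{flux}(c) and Eq.~(\ref{cavity}) with $s=s_*$. Given $F^-$ and $a$, the event $\bar b\in D^-(a)$ has probability $S^-(a)/2N$. By Eq.~(\ref{mean}) and Lemma~\ref{mass}, the total contribution of these clauses on $\G\cap\SAT$ is
\begin{align*}
&\lesssim\E\big[S^-(a)\{s_*^{13/15}+m^-_\vartheta(a)\};\,S^-(a)\le s_*,\ F^-\in\G_1\big]\\
&\lesssim s_*^{3/2-1/30+\eta}\lesssim N^{1-1/46}.
\end{align*}
This is within the bound (\ref{mainbound}) for all $t\le N$. Summing Eq.~(\ref{scale}) over $s$ and $C$ now proves Eq.~(\ref{mainbound}) for $t\le1$.

For $1\le t\le N$, put $s_0=t^{0.45}$ and $s_1=t^{0.49}$. A clause that is not cyclic falls into one of three cases.

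(i) Its size exceeds $s_0$. By Eq.~(\ref{scale}), this case contributes $\lesssim s_0^{-1/30+2\eta}\le t^{-1/70}$ per clause.

(ii) Its size is at most $s_0$, and $S^-(b)>s_1$. Since $\E[J_C(0)\,|\,F]\le2S^-(a)$, this case contributes $\lesssim s_0^{1/2+\eta}s_1^{-1/2+\eta}\le t^{-1/70}$.

(iii) Its size is at most $s_0$, and $S^-(b)\le s_1$. Then $S(a),S(b)\le s_1$ by Eq.~(\ref{same}). From any assignment, wait until neither $C$ nor any arc inside $D(a)$ or $D(b)$ is violated. By Lemma~\ref{flux}, the mean waiting time is at most $4s_1^2$. At that moment one of $D(a),D(b)$ is entirely true, and it stays so. By Markov's inequality and the Markov property, this fails to happen by time $t$ with probability at most $2^{-\lfloor t/8s_1^2\rfloor}$. Equation~(\ref{fluxbound}) gives
\[
\E[J_C(t)\,|\,F]\le2s_1\,2^{-\lfloor t^{0.02}/8\rfloor}\lesssim t^{-1}.
\]

Adding the three cases over all clauses proves Eq.~(\ref{mainbound}).
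\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $M_u\ge1$ before $\tau$, we have $\tau\le t+W(t)$. The choice $t=N^{70/71}$ gives (b).

For (a), fix $t$ and let $V=\E[\int_0^tM_u\,dt'\,|\,F]$. With probability $1-o(1)$, the event $\G_1$ holds and a given clause is not cyclic and has size at most $s_*$. A clause contributes at most $t$ otherwise. Equation~(\ref{scale}) therefore gives $\E V\le cN+o(N)$, with $c$ independent of $t$.

Let $\Delta$ be the largest number of occurrences of a variable, so that $\E\Delta^2\lesssim\ln^2N$. By Lemma~\ref{damage}, deleting one clause changes $V$ by at most $t+\Delta t^2$. The Efron--Stein inequality gives ${\rm Var}\,V=o(N^2)$, so $V\le(c+1)N$ with probability $1-o(1)$.

Now $\E[T\,|\,F]=V+\E[W(t)\,|\,F]$. By Eq.~(\ref{mainbound}), the probability that $F\in\G\cap\SAT$ and the last term exceeds $N$ is at most $c_0t^{-1/70}$. Let $N\to\infty$ and then $t\to\infty$.
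\end{proof}

\subsection{Thermodynamic limit}

Set $\alpha=1$. A variable influences another at distance $j$ by time $t$ only if the clocks of $j$ successive clauses ring in order. The mean number of such sequences ending at a given variable is at most $(2t)^j/j!$. The dynamics up to a fixed time is therefore determined locally, and it converges to the dynamics on the local limit of $F$. This limit is a tree formula in which every literal has a Poisson number of further outgoing arcs, and of further incoming arcs, each of mean one.

Thus $\rho(t)=\E\chi$, where $\chi$ indicates that the root clause $C=(a\vee b)$ is violated at time $t$. The sets $D(a)$ are finite critical branching trees, whose height $h(a)$ satisfies $\PP(h(a)\ge x)\lesssim1/x$. Equation~(\ref{fluxbound}) holds on the tree by the same proof. Equation~(\ref{scale}) also holds there, without $\G_1$: take $N\to\infty$ at fixed $s$ and a fixed time horizon, and then remove the horizon.

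On a tree we can choose one literal per variable so that every clause is an arc $u\to v$ between chosen literals. With true $=1$ and false $=0$, the two updates are $\sigma(v)\leftarrow\max\{\sigma(u),\sigma(v)\}$ and $\sigma(u)\leftarrow\min\{\sigma(u),\sigma(v)\}$. Both preserve the order of assignments. The first only raises $v$, and the second only lowers $u$. This gives the following property.

\medskip\noindent
(M) \emph{Deleting an arc $u\to v$ can only lower the values on the side of $v$, and can only raise those on the side of $u$, at all times.}

\begin{proof}[Proof of Theorem~\ref{limit}]
Fix $t$ and write $\rho=\rho(t)>0$. Fix an integer $k>6$. Constants may now depend on $k$, but not on $t$.

An \emph{$n$-chain} is a path $v_1\to\dots\to v_n$ with an independent copy of the tree attached at each literal. By the Poisson structure, the probability that the chain has a given property equals the mean number of paths with that property. In this count the root is required to sit at any one prescribed position of the path, and we are free to choose that position.

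Let $Q_n$ be the probability that $v_n$ is false at time $t$, with $Q_0=1$. By mirror symmetry, $Q_n$ is also the probability that $v_1$ is true. By (M), $Q_n$ is nonincreasing in $n$. Let $I_n$ be the probability that $v_1$ is true and $v_n$ is false.

\emph{Step 1: a convolution inequality.}
This step is modeled on Sparre Andersen's identity for random walks~\cite{SA}. Call $j\in\{0,\dots,n\}$ \emph{good} if, after the arc $v_j\to v_{j+1}$ is deleted, $v_j$ is false and $v_{j+1}$ is true. For $j=0$ and $j=n$, nothing is deleted and the condition on the missing literal is dropped. The number $G$ of good positions has mean $A_n=\sum_{j=0}^nQ_jQ_{n-j}$.

Suppose $j<j'$ are both good. By (M), the isolated middle chain $v_{j+1}\to\dots\to v_{j'}$ starts with a true literal and ends with a false one. The three pieces are independent, so the probability that both are good is at most $Q_jI_{j'-j}Q_{n-j'}$. Since $G\le1+\binom G2$,
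\[
A_n\le1+\sum_{i=1}^nI_iA_{n-i}.
\]
Let $L$ be the largest integer with $L\le\rho^{-1/3}$ and $\sum_{i\le L}I_i\le1/2$. We have $L\ge1$ because $I_1=0$. Induction gives $A_n\le2$ for $n\le L$. As $A_n\ge(n+1)Q_n^2$, we obtain
\begin{equation}
Q_n\lesssim\min\{n,L\}^{-1/2}\qquad(n\ge1).
\label{half}
\end{equation}

\emph{Step 2: moments.}
Let $Y(a)$ count the false literals of $D(a)$ at distance less than $L$ from $a$. By (M), $Y(a)\le Y^-(a)$ and $Y(b)\le Y^-(b)$, and these two upper bounds are independent. We claim that
\begin{equation}
\E\,Y^-(a)^k\lesssim L^{3k/2}.
\label{moments}
\end{equation}
A $k$-tuple of counted literals spans a subtree rooted at $a$. Divide it into segments at the branch points and at the literals of the tuple. There are boundedly many shapes. For a given shape and given segment lengths, the mean number of embeddings is at most one. At most $k$ segments end in a leaf, and there are at most $k-1$ others.

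Delete the first arc of each leaf segment. By (M), a false leaf remains false, and the detached pieces are independent chains. A leaf segment with $n$ arcs thus contributes a factor $Q_n$. Summing over lengths gives $\sum_{n\le L}Q_n\lesssim L^{1/2}$ for each leaf segment, and at most $L$ for each other segment. This proves Eq.~(\ref{moments}).

\emph{Step 3: the size of $L$.}
A chain that starts true and ends false contains a violated arc. Take this arc as the root clause. H\"older's inequality and Eq.~(\ref{moments}) give
\[
\sum_{i\le L+1}I_i\le\E[\chi Y(a)Y(b)]\lesssim\rho^{1-1/k}L^3 .
\]
By the maximality of $L$, either the left side exceeds $1/2$ or $L+1>\rho^{-1/3}$. In both cases
\begin{equation}
\rho^{-(1-1/k)/3}\lesssim L\le\rho^{-1/3}.
\label{L}
\end{equation}

\emph{Step 4: the remaining work.}
Let $R(t)=\int_t^\infty\rho\,dt'=\E J_C(t)$ and $\mu=\min\{m_t(a),m_t(b)\}$. By Eq.~(\ref{scale}), clauses of size above $L^{16}$ contribute $\lesssim L^{-1/2}$. Equation~(\ref{fluxbound}) then gives
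\[
R(t)\lesssim L^{-1/2}+\E\min\{\mu,L^{16}\}.
\]
For $x\ge L^{3/2}$, put $h=\lceil x^{1/2}L^{1/4}\rceil\ge L$. Markov's inequality and Eq.~(\ref{half}) give
\[
\PP(m^-_t(a)>x)\lesssim\frac1h+\frac1x\sum_{n\le h}Q_n\lesssim x^{-1/2}L^{-1/4}.
\]
By (M) and independence, $\PP(\mu>x)\lesssim x^{-1}L^{-1/2}$. Therefore
\[
R(t)\lesssim L^{-1/2}\ln(2L)+\E\min\{\mu,L^{3/2}\}.
\]

To bound the last term, note that
\[
\E\min\{m^-_t(a),L^{3/2}\}\le\sum_{n\le L}Q_n+L^{3/2}\,\PP(h(a)\ge L)\lesssim L^{1/2}.
\]
By independence, the event $h(b)\ge L/2$ contributes $\lesssim L^{-1/2}$. The same is true of $h(a)\ge L/2$.

It remains to treat the case in which both heights are below $L/2$ and $\mu>0$. Then either $C$ is violated, or one of its literals, say $b$, is true and $D(b)$ contains a violated arc. In either case, every false literal of $D(a)$ ends a path of at most $L$ arcs that begins with a violated arc and contains $\bar b\to a$. Move the root to the violated arc. There are at most $L$ positions for $C$ on each path, so this case contributes at most
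\[
2L\,\E[\chi Y(b)]\lesssim\rho^{1-1/k}L^{5/2}.
\]

Inserting Eq.~(\ref{L}) in these bounds yields
\[
R(t)\lesssim\rho(t)^{1/6-1/k}.
\]
Since $R'=-\rho$, this reads $-R'\gtrsim R^\beta$ with $\beta=(1/6-1/k)^{-1}$. Integration gives $R(t)\lesssim t^{-1/(\beta-1)}$. As $\beta\to6$ for $k\to\infty$, the upper bound follows.

\emph{Step 5: the lower bound.}
Let $j=\lceil2t\rceil$, and take two independent $(2j+1)$-chains. By mirror symmetry, their middle literals are independent fair bits at time $t$. Join the chains by one arc into a chain of $n=4j+2$ literals. This changes a middle literal only if $j$ successive clauses ring in order before time $t$, which has probability $o(1)$ as $t\to\infty$. So, with probability at least $1/5$, the first middle literal is true and the second is false. The chain then contains a violated arc.

Let $Z_i(a)$ be the number of literals of $D(a)$ at distance $i$ from $a$. For a critical Poisson branching process, $\E Z_i^k\lesssim n^k$ when $i\le n$. H\"older's inequality gives
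\[
\frac15\le\sum_{i=0}^{n-2}\E[\chi Z_i(a)Z_{n-2-i}(b)]\lesssim n^3\rho^{1-1/k}.
\]
Thus $\rho(t)\gtrsim t^{-3k/(k-1)}$ for large $t$, and $k$ is arbitrary.
\end{proof}

\section{Summary}
\label{summary}

RandomWalkSAT solves satisfiable random 2-SAT instances with a bounded number of flips per variable, uniformly up to and inside the critical window. This determines, up to constant factors, the dependence on $\alpha$ near the threshold that was left open in Ref.~\cite{BCC}. The threshold is still a dynamical critical point, since the density of unsatisfied clauses decays there no faster than a power. That decay is integrable, however. Of the 2-SAT exponents reported in Ref.~\cite{LHJJ}, $\bar\nu=3$ holds at $p=1$, while $\bar z=1$ and $\delta=1$ must be replaced by $\bar z\le70/71$ and $\delta\ge6/5$.

Several questions remain. We have not determined $\delta$ or $\bar z$ exactly, and the exponent $1/70$ is not optimized. If the bound of Theorem~\ref{limit} held in finite systems, it would give $\bar z\le5/6$, but property (M) can fail in the presence of cycles. For ASAT with $p<1$, the two flips in a clause may have different rates, so our drift estimates do not apply. Our results imply only that the reported exponents either fail there too or depend on $p$. The conjectured exponents for 3-SAT are not addressed by this method.

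\end{document}
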